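# The grid theorem for Odd-Cycle-Packing-treewidth: a reduction to the Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Gorsky, Kim, McFarland, and Wiederrecht proved that Odd-Cycle-Packing-treewidth (OCP-treewidth) at least $f(k)\in O(k^{3220})$ forces one of two parity grids of order $k$ as an odd-minor. We show that the least such function satisfies
$$g(k)\le f(k)\le O\big(g(O(k\log k))+k^4\log^4k\big),$$
where $g$ is the optimal function in the ordinary Grid Theorem. Up to polylogarithmic factors, the best known upper bounds on $g$ therefore hold for $f$. The exponent drops from $3220$ to $9$ with the published bound on $g$, and to $6$ with a recent preprint. The proof avoids the Graph Minor Structure Theorem. It also gives a linear min-max relation for OCP-treewidth and a constant-factor parameterized approximation algorithm.

## 1 Introduction

The Grid Theorem of Robertson and Seymour [RS86] explains large treewidth by a large grid minor. Let $g(k)$ be the least integer such that every graph of treewidth at least $g(k)$ has the $(k\times k)$-grid as a minor. It is known that $g(k)\in\Omega(k^2\log k)$ [RST94] and $g(k)\in O(k^9\operatorname{polylog}k)$ [CT21]. A recent preprint of Hajiaghayi [Haj26] gives $g(k)\in O(k^6\operatorname{polylog}k)$.

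Choi, Gorsky, Kim, McFarland, and Wiederrecht [CGKMW25] found a counterpart for odd-minors. They introduced OCP-treewidth and showed that Maximum Independent Set is polynomial-time solvable when it is bounded. Their structural main theorem identifies its obstructions, with a bound of $O(k^{3220})$.

**Our contribution.** We reduce their theorem to the ordinary Grid Theorem. The reduction costs a logarithmic factor in the order of the grid and an additive term $O(k^4\log^4k)$.

### 1.1 Odd-Cycle-Packing-treewidth

The following definitions are from [CGKMW25]. Let $\mathsf{OCP}(G)$ be the maximum number of disjoint odd cycles in $G$.

An *OCP-tree-decomposition* is a tree-decomposition $(T,\beta)$ with sets $\alpha(t)\subseteq\beta(t)$ such that no path of $G-\alpha(t)$ with both ends in $\beta(t)$ leaves $\beta(t)$. Its *width* is the maximum of its adhesion and of the numbers $|\alpha(t)|+\mathsf{OCP}(G[\beta(t)\setminus\alpha(t)])$. The least possible width is $\mathsf{OCP\text{-}tw}(G)$. The decomposition is *tame* if $|(\beta(d)\cap\beta(t))\setminus\alpha(t)|\le1$ for all adjacent nodes $d,t$. Tameness implies the condition on paths.

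Let $x_1,\dots,x_{2k}$ be every second vertex, in cyclic order, on a boundary cycle of the cylindrical grid $P_k\,\square\,C_{4k}$. Adding the edges $x_ix_{2k+1-i}$ for $i\in[k]$ gives the *parity handle* $\mathscr H_k$. Adding instead the edges $x_{2i-1}x_{2i}$ gives the *parity vortex* $\mathscr V_k$.

Let $f(k)$ be the least integer such that every graph of OCP-treewidth at least $f(k)$ has $\mathscr H_k$ or $\mathscr V_k$ as an odd-minor. By [CGKMW25, Theorems 1.6 and 3.4], we have $f(k)\in O(k^{3220})$, and either odd-minor forces OCP-treewidth $\Omega(k)$.

### 1.2 Our results

**Structural results.**

**Theorem 1.1.** There is a constant $c$ such that for all $k\ge3$,
$$g(k)\le f(k)\le c\,\big(g(\lceil ck\log k\rceil)+k^4\log^4k\big).$$

**Corollary 1.2.** For every real $a\ge4$, we have $f(k)\in O(k^a\operatorname{polylog}k)$ if and only if $g(k)\in O(k^a\operatorname{polylog}k)$. In particular, $f(k)\in O(k^9\operatorname{polylog}k)$ by [CT21], and $f(k)\in O(k^6\operatorname{polylog}k)$ by [Haj26].

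We prove the upper bound for all signed graphs. Its first step is a simple certificate for large OCP-treewidth. A set $U\subseteq V(G)$ is *well-linked* if every separation $(A,B)$ of $G$ satisfies $|A\cap B|\ge\min\{|U\cap A|,|U\cap B|\}$. A family of disjoint cycles is *well-linked* if some set consisting of two vertices from each cycle is well-linked. Let $\lambda(G)$ be the maximum size of a well-linked family of odd cycles.

**Theorem 1.3.** Every graph $G$ satisfies $\lambda(G)/5\le\mathsf{OCP\text{-}tw}(G)\le66(\lambda(G)+1)$.

**Algorithmic results.**

**Theorem 1.4.** There are a function $h$ and an algorithm that, given $G$ and $N\ge1$, runs in time $h(N)|V(G)|^{O(1)}$ and finds a well-linked family of $N$ odd cycles or a tame OCP-tree-decomposition of width at most $66N$.

Taking $N=5k+1$ certifies $\mathsf{OCP\text{-}tw}(G)>k$ or gives width $O(k)$, where [CGKMW25] obtains width $\mathrm{poly}(k)$. We do not recover their running time $2^{\mathrm{poly}(k)}|V(G)|^{O(1)}$.

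**What remains open.** Theorem 1.1 does not determine the exponent of $f$ if that of $g$ is below $4$. We were unable to remove the additive term.

**Question 1.5.** Is there a constant $c$ with $f(k)\le c\,g(ck)$ for all $k\ge3$?

### 1.3 Related work

The proof in [CGKMW25] develops a parity version of the polynomial Graph Minor Structure Theorem [GSW25]. It needs a mesh of order $O(k^{161})$, and locating that mesh in a given tangle raises the bound to the twentieth power. The same paper gives a bramble duality with polynomial loss. McFarland [McF26] extends the obstruction theorem to rooted signed graphs. He also finds an even grid in any signed grid with quadratic loss, whereas Lemma 6.3 has linear loss.

Several of our tools adapt known ideas.

- The passage from tangles to a tree-decomposition follows [RS91].
- Chuzhoy [Chu15] uses minimum balanced cuts to obtain well-linked boundaries.
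- The slicing of a minimal linkage comes from [RS86] and is used in [CT21].
- Lemma 4.1 is a relative of the rooted grid theorem of [MSW17].
- Lemma 6.2 is a linear version of the passage from tangles to walls in [KTW20, Section 14].
- Lemma 6.3 uses the classical maximum cut argument of Erdős.

### 1.4 An overview of the proof

**Finding well-linked odd cycles.** Section 3 proves Theorem 1.3 using the matroid of a tangle.

**Setting aside large treewidth.** Section 4 finds a subgraph with a large well-linked boundary $R$. A constant fraction of the cycles avoid this subgraph and are linked to $R$ from outside.

**Freeing the cycles.** The paths from one cycle to $R$ may cross other cycles. Section 5 seeks $K=O(k\log k)$ odd cycles for which this does not happen. If a greedy choice fails, then many cycles are almost separators, and they form $K$ disjoint tubes. Each tube contains $\mathscr H_k$ or an odd cycle that can be bypassed.

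**Building the vortex.** Section 6 applies the Grid Theorem to the subgraph set aside and attaches the free cycles to an even grid. The Erdős–Pósa theorem then arranges them into $\mathscr V_k$.

## 2 Preliminaries

We follow [Die17] for basic notation. Disjoint means vertex-disjoint. We often identify a subgraph, or a family of subgraphs, with its vertex set.

**Signed graphs.** A *signed graph* is a loopless graph, possibly with parallel edges, in which each edge is *even* or *odd*. The parity of a walk is that of its number of odd edges. *Shifting* at a vertex changes the parity of all incident edges and preserves the parity of cycles. *Minors* arise by deletions, shifts, and contractions of even edges.

Odd-minor containment is minor containment between signed graphs whose edges are all odd [CGKMW25, Section 10.1]. From now on graphs are signed, and signs are ignored in statements about treewidth and $g$. After shifting at one colour class of the cylinder, the only odd edges of $\mathscr H_k$ and $\mathscr V_k$ are the $k$ added ones. An *even grid* is a grid whose edges are all even.

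**Observation 2.1.** Let $k\ge2$.

1. An even grid with $4k+1$ rows and $2k$ columns, together with an odd edge joining the ends of each row, has an $\mathscr H_k$ minor.
2. Let $y_1,\dots,y_{2k}$ be pairwise non-adjacent vertices, in this order, on the top row of an even grid with $2k$ rows. Suppose they avoid the first and last $k+1$ columns. Adding odd edges $y_{2i-1}y_{2i}$ for $i\in[k]$ creates a $\mathscr V_k$ minor.

*Proof.* In both cases use the $k$ concentric rectangles of the grid as the cycles of the cylinder. In the first case, the radial paths are the left halves of rows $k+2,\dots,3k+1$ and the right halves of rows $k+1,\dots,3k$. Keep the odd edges of the rows $k+2i$ for $i\in[k]$. In the second case, the radial paths are the upper halves of the columns of the $y_i$ and of their right neighbours. ∎

**Linkages.** A *linkage* is a set of disjoint paths. We use Menger's Theorem and the following refinement.

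**Proposition 2.2** ([Per68]). If there are $j+1$ disjoint $A$–$B$ paths, then they can be chosen so that their ends in $B$ include those of any given $j$ disjoint $A$–$B$ paths. Moreover, the vertex sets that can be joined to a fixed set by disjoint paths are the independent sets of a matroid.

**Havens.** A *haven of order* $\theta$ in $H$ assigns to each set $Y$ with $|Y|<\theta$ a component $H_Y$ of $H-Y$, such that $H_{Y'}\subseteq H_Y$ whenever $Y\subseteq Y'$. The set $Y$ may contain vertices outside $H$.

**Observation 2.3.** If $U$ is well-linked in $H$ and $|Y|<|U|/3$, then some component of $H-Y$ contains all but at most $|Y|$ vertices of $U$. These components form a haven, and $\mathsf{tw}(H)\ge|U|/3-1$.

*Proof.* Add the components of $H-Y$ to $Y$ one at a time, until the resulting set has more than $|Y|$ vertices of $U$. The remaining components contain at most $|Y|$ vertices of $U$. So the last component $D$ that was added contains at least $|U|-2|Y|>|Y|$ of them. Now apply the definition to $(V(H)\setminus D,\,D\cup Y)$. The treewidth bound holds because deleting a suitable bag of a tree-decomposition leaves no component with more than half of $U$. ∎

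**Tangles.** A *tangle* $\mathcal T$ of order $\theta$ orients every separation of order less than $\theta$, such that $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for all $(A_i,B_i)\in\mathcal T$. Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. We use three standard facts (see [RS91]).

- The orders of the *meet* $(A\cap A',B\cup B')$ and the *join* $(A\cup A',B\cap B')$ of two members of $\mathcal T$ add up to the sum of their orders. Each belongs to $\mathcal T$ if its order is less than $\theta$.
- Let $r(Z)$ be the least order of some $(A,B)\in\mathcal T$ with $Z\subseteq A$, or $\theta$ if there is none. Then $r$ is the rank function of a matroid [RS91, (12.1)]. Its independent sets are well-linked.
- If $|Y|\le\theta-2$, then $G-Y$ has a block, its *large block*, that is contained in $B$ for every $(A,B)\in\mathcal T$ with $|(A\cap B)\setminus Y|\le1$.

**Walls.** An $r$-wall $W$ is planar and subcubic, and has $r$ horizontal and $r$ vertical paths. Every graph of treewidth at least $g(2r)$ contains one. For $|Y|<r$, let $W_Y$ be the component of $W-Y$ containing the horizontal and vertical paths that avoid $Y$. This is a haven.

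If $r\ge4$, then $W$ has at least $r^2$ vertices of degree three. At most $2|Y|^2$ of them lie outside $W_Y$, since each such vertex lies on a horizontal and a vertical path that both meet $Y$.

**Proposition 2.4** ([RST94]). Every planar graph of treewidth at least $6a$ has the $(a\times a)$-grid as a minor.

**Proposition 2.5** ([EP65]; see [Die17, Lemma 2.3.1]). There is a constant $c$ such that, for $k\ge2$, every cubic multigraph with at least $ck\log k$ vertices has $k$ disjoint cycles.

## 3 Well-linked families of odd cycles

**Lemma 3.1.** Let $\mathcal T$ be a tangle of order $\theta$ in $G$, and let $Z$ have rank $\rho$ with $3\rho+2\le\theta$. There is a set $Y$ with $|Y|\le3\rho$ such that the large block $L$ of $G-Y$ avoids $Z$, and $r(Z\cup\{u,v\})=\rho+2$ for all distinct $u,v\in L$.

*Proof.* Choose a maximal $(A_0,B_0)\in\mathcal T$ of order $\rho$ with $Z\subseteq A_0$, and put $Y_0=A_0\cap B_0$. Every member of $\mathcal T$ strictly above it has order at least $\rho+1$. Let $\mathcal E$ consist of the maximal members of $\mathcal T$ of order at most $\rho+1$ above $(A_0,B_0)$.

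The sets $Y_0\setminus B$ for $(A,B)\in\mathcal E$ are pairwise disjoint. Indeed, if two of them share a vertex, then the meet of the two separations lies strictly above $(A_0,B_0)$. Their join then has order at most $\rho+1$, so both are equal to it.

For $(A,B)\in\mathcal E$, the set $A\cap B$ contains $Y_0\cap B$ and at most $|Y_0\setminus B|+1$ other vertices. Let $Y$ be the union of $Y_0$ and those sets $A\cap B$ for which $Y_0\not\subseteq B$. Then $|Y|\le3\rho$, and $|(A\cap B)\setminus Y|\le1$ for every $(A,B)\in\mathcal E$. Hence $L$ avoids $A_0$ and has at most one vertex in $A$ for each $(A,B)\in\mathcal E$.

Suppose some separation witnesses $r(Z\cup\{u,v\})\le\rho+1$. Its meet with $(A_0,B_0)$ has order at least $\rho$, so their join has order at most $\rho+1$. Thus $u,v\in A$ for some $(A,B)\in\mathcal E$, and $u,v$ are not both in $L$. ∎

A *pairing* of a family of disjoint cycles is a set consisting of two vertices from each cycle.

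**Lemma 3.2.** Suppose $\lambda(G)<N$, and let $\mathcal T$ be a tangle of order $16N$. There is a set $Y$ with $|Y|\le15(N-1)$ such that the large block of $G-Y$ has no $2N$ disjoint odd cycles.

*Proof.* Every family of disjoint odd cycles with an independent pairing has size less than $N$. Choose a largest such family $\mathcal C$ subject to $r(V(\mathcal C))\le5|\mathcal C|$. The empty family qualifies. Apply Lemma 3.1 to $Z=V(\mathcal C)$, and suppose the large block contains $2N$ disjoint odd cycles.

Partition these cycles greedily into families $\mathcal D_1,\mathcal D_2,\dots$, as follows. Each $\mathcal D_i$ has a pairing $U_i$ that is independent after contracting $Z$ in the matroid, and no remaining cycle has two vertices that extend $U_i$ to such a set. By Lemma 3.1 every round takes at least one cycle.

Since $|\mathcal D_1|<N$, some $i$ satisfies $|\mathcal D_{i+1}|\ge|\mathcal D_i|/2>0$. Each cycle of $\mathcal D_{i+1}$ adds at most one to the rank of $Z\cup U_i$. Therefore
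$$r(Z\cup V(\mathcal D_{i+1}))\le5|\mathcal C|+2|\mathcal D_i|+|\mathcal D_{i+1}|\le5|\mathcal C\cup\mathcal D_{i+1}|.$$
The cycles in $\mathcal C\cup\mathcal D_{i+1}$ are disjoint and have an independent pairing, contrary to the choice of $\mathcal C$. ∎

*Proof of Theorem 1.3.* **The upper bound.** Let $\lambda(G)<N$ and $\theta=16N$. Subgraphs inherit the bound on $\lambda$. We show that for every $X$ with $|X|\le3\theta$ there is a tame decomposition of width at most $66N$ with a root $t$ satisfying $X\subseteq\alpha(t)$.

We use induction on $|V(G)\setminus X|$, treating the case $|X|<3\theta$ first. If $X=V(G)$, one bag suffices. Otherwise, if $|X|<3\theta$, add a vertex to $X$. So let $|X|=3\theta$.

If there is a set $Y$ with $|Y|<\theta$ such that each component of $G-Y$ has at most $2\theta$ vertices of $X$, let $L=\emptyset$. Otherwise the separations $(A,B)$ of order less than $\theta$ with $|X\setminus A|>2\theta$ form a tangle. In that case take $Y$ from Lemma 3.2, and let $L$ be the large block.

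Set $\alpha(t)=X\cup Y$ and $\beta(t)=X\cup Y\cup L$. Every component $D$ of $G-Y-L$ has at most one neighbour in $L$, and $|N(D)|<\theta$. Also $|X\cap D|\le2\theta$; in the second case this holds because $L$ lies on the big side of the separation at $N(D)$. Hence $X_D=(X\cap D)\cup N(D)$ has size less than $3\theta$.

Apply induction to $G[D\cup N(D)]$ and $X_D$, and join the resulting root to $t$. The new adhesion set is $X_D$, which has at most one vertex outside $\alpha(t)$. The decomposition is tame and has width at most $4\theta+2N=66N$.

**The lower bound.** Let $U$ be a well-linked pairing of $N$ odd cycles, and consider a decomposition of width $w$. Direct each tree edge away from a side containing at most $w$ vertices of $U$, and let $t$ be a sink. Each component $D$ of $G-\beta(t)$ has at most $w$ vertices of $U$ and at most one neighbour outside $\alpha(t)$.

All but at most $w$ of the cycles avoid $\alpha(t)$ and meet some such $D$. A cycle of this kind lies in $D$ together with that neighbour, and we say that $D$ *owns* it. Each $D$ owns at most $w$ cycles.

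If $N>2w$, choose components that own at least one cycle each and $j$ cycles in total, where $w<j\le2w$. Their union $F$ has at most $w+j<2j$ neighbours, and $F\cup N(F)$ contains at least $2j$ vertices of $U$. Thus $|U\setminus F|\le w+j\le3w$. Since $|U\cap F|\le2j+2w\le6w$, we get $2N\le9w$. ∎

*Proof of Theorem 1.4.* Follow the proof of the upper bound. The recursion has polynomially many calls, because the sets $D$ of sibling calls are disjoint and each non-trivial call enlarges $X$. After guessing how a separation splits $X$, we find balanced separators, ranks, and the separations in Lemma 3.1 by minimum cut computations.

In Lemma 3.2, start with $\mathcal C=\emptyset$ and enlarge it as in the proof. Stop if $N$ cycles with an independent pairing appear. The only other task is to find $2N$ disjoint odd cycles or decide that there are none. Kawarabayashi and Reed [KR10] do this in fixed-parameter time. ∎

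## 4 Setting aside a well-linked subgraph

The next lemma attaches a linkage to a highly connected subgraph without entering it. We use it twice.

**Lemma 4.1.** Let $W\subseteq G$ have a haven of order $2m$, and let $T\subseteq V(G)$ have size $m$. Suppose that $G-Y$ has a path from $T$ to $W_Y$ whenever $|Y|<m$. Then there is $X\subseteq V(W)$ of size $m$ such that $L=W[X\cup W_X]$ has the following properties.

1. There are $m$ disjoint $T$–$L$ paths in $G$, and they end in $X$.
2. If $|Y|<m$, then all but at most $|Y|$ vertices of $X$ are joined to $W_{X\cup Y}$ in $L-Y$. In particular, $X$ is well-linked in $L$.

*Proof.* Neighbourhoods are taken in $W$. Call the sets $W_Y$ *large*, and note that a large set $D$ equals $W_{N(D)}$. Call a large set *tight* if every large proper subset has a strictly larger neighbourhood.

For $j=0,\dots,m$ we find a tight set $D$ whose neighbourhood $X$ has size $j$, together with $j$ disjoint $T$–$(D\cup X)$ paths ending in $X$. For $j=0$ take $W_\emptyset$.

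Let $j<m$. No set $Y$ of size at most $j$ separates $T$ from $D\cup X$, since $W_Y$ contains $W_{X\cup Y}\subseteq D$. By Proposition 2.2 there are $j+1$ disjoint $T$–$(D\cup X)$ paths ending in $X\cup\{v\}$ for some $v\in D$.

Let $D'$ be a minimal large subset of $D\setminus\{v\}$ with at most $j+1$ neighbours; the set $W_{X\cup\{v\}}$ is a candidate. Then $X'=N(D')$ has size $j+1$, and $D'$ is tight. If a set $Y$ of size at most $j$ separated $X\cup\{v\}$ from $D'\cup X'$ in $W[D\cup X]$, then $W_Y$ would lie in $D\setminus\{v\}$, because it meets $D'$. This contradicts the tightness of $D$. Hence the paths extend disjointly inside $W[D\cup X]$ to $X'$. This proves the first assertion.

For the second, let $X_1$ be the set of vertices of $X$ joined to $W_{X\cup Y}$ in $L-Y$. Then $W_{Y\cup X_1}\subseteq D$, so tightness gives $|Y|+|X_1|\ge m$. ∎

A family $\mathcal C$ of disjoint cycles in $G-R$ is *linked to* $R$ if there are $2|\mathcal C|$ disjoint paths ending in $R$, two of which start on each cycle. It is *free* if these paths can be chosen to meet $V(\mathcal C)$ only in their first vertices.

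**Lemma 4.2.** If $\lambda(G)\ge52N$, then $G$ has subgraphs $H$ and $G_0$ such that $R=V(H)\cap V(G_0)$ has size $2N$ and is well-linked in $H$, and $G_0$ contains $N$ odd cycles linked to $R$.

*Proof.* Let $U$ be a well-linked pairing of $52N$ odd cycles. Call a separation of a spanning subgraph *balanced* if both sides contain at least $26N$ vertices of $U$. The least order of a balanced separation is at least $26N$ in $G$. It is zero if only the edges of the cycles remain, and deleting an edge lowers it by at most one. So it equals $12N$ in some spanning subgraph $G'$ that contains all the cycles.

Let $(A,B)$ attain this order in $G'$, with $|U\cap A|\ge52N$. Put $S=A\cap B$ and $W=G'[A]$.

The set $S$ is well-linked in $W$. Indeed, let $(A_1,A_2)$ be a separation of $W$, labelled so that $|U\cap A_1|\ge26N$. Then $(A_1,A_2\cup B)$ is balanced and has order $|A_1\cap A_2|+|S\setminus A_2|$. Hence $|A_1\cap A_2|\ge|S\cap A_2|$.

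There are also $12N$ disjoint $S$–$(U\cap B)$ paths in $G'[B]$. Otherwise Menger's Theorem gives a separation $(B_1,B_2)$ of $G'[B]$ for which $(A\cup B_1,B_2)$ is balanced and has smaller order.

At least $13N$ cycles meet $B$, so $N$ of them lie in $B\setminus A$. Let $T\subseteq U$ be their pairing. We verify the hypothesis of Lemma 4.1 for the haven of $S$ in $W$.

Let $|Y|<2N$, and let $D$ be the component of $G-Y$ containing all but at most $|Y|$ vertices of $U$. It meets $T$. At most $3|Y|$ of the $12N$ paths meet $Y$, start outside $W_Y$, or end outside $D$. Hence $W_Y\subseteq D$, as required.

Apply Lemma 4.1, and take $R=X$, $H=L$, and $G_0=G-W_X$. ∎

## 5 Free cycles or a parity handle

**Theorem 5.1.** There is a constant $c$ such that the following holds for $K\ge k\ge2$. If $G$ has at least $cK^4$ odd cycles linked to $R$, then $G$ has an $\mathscr H_k$ minor or a free family of $K$ odd cycles.

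Throughout this section, $\mu=4K$, $w=20K\mu$, and $M=150\mu^2$.

### 5.1 Blockades

A *blockade* is a family of disjoint odd cycles in $G-R$ with the following additional data.

- There are at most $2K$ *bundles*, each a linkage of $w$ paths ending in $R$.
- Each cycle $C$ has a bundle $\mathcal B(C)$ and a set $X_C\subseteq V(G)\setminus C$ with $|X_C|\le\mu$. The set $C\cup X_C$ meets every path from a first vertex of $\mathcal B(C)$ to $R$.

**Lemma 5.2.** Suppose $K(n+2K+2Kw)$ odd cycles are linked to $R$. Then $K$ of them are free, or some subgraph containing $R$ has a blockade of $n$ cycles.

*Proof.* Choose the paths to $R$ with minimum total length. Draw an arc from $C$ to another cycle $D$ if a path starting on $C$ meets $D$. This digraph is acyclic, since along a directed cycle we could shorten each path involved so that it starts on the next cycle. Order the cycles so that their paths avoid all earlier cycles, and cut the order into $K$ groups of equal size.

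Try to choose one cycle from each group in turn, keeping the chosen family $\mathcal F$ free. Suppose this fails at some group. Let $T$ be the set of first vertices of paths witnessing that $\mathcal F$ is free, and put $G_1=G-(V(\mathcal F)\setminus T)$.

The paths of the current group lie in $G_1$. By Proposition 2.2, after discarding at most $|T|<2K$ of its cycles, there is a linkage in $G_1$ to $R$ starting at $T$ and at two vertices of each remaining cycle. Choose it with minimum total length. Then no path returns to the remaining cycle on which it starts. Let $P_t$ be the path starting at $t\in T$.

Let $C$ be a remaining cycle, with first vertices $a,b$. Since $\mathcal F\cup\{C\}$ is not free, some set $X$ of size at most $|T|+1$ separates $T\cup\{a,b\}$ from $R$ in $G_1-(C\setminus\{a,b\})$. It meets the two paths of $C$, so it misses some $P_t$. The set $C\cup X$ separates $t$ from $R$ in $G_1$, and in particular $C$ meets $P_t$. Assign $C$ to $t$.

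Order the cycles assigned to $t$ by their first appearance on $P_t$. Discard the first $w$, or all if there are fewer. If any remain, form their bundle from one path of each discarded cycle.

Consider a remaining cycle $C$ with its set $X$. Each of these $w$ discarded cycles that avoids $X$ is joined to $t$ in $G_1-C-X$, and is therefore separated from $R$. Obtain $X_C$ from $X\setminus C$ by adding the first vertices of the bundle paths of the other discarded cycles. Then $|X_C|\le2|X|\le\mu$. ∎

For the rest of the section we work in a graph $G$ with a blockade. Let $\operatorname{out}(C)$ be the union of the components of $G-C-X_C$ that meet $R$, and let $\operatorname{in}(C)$ be the union of the others.

Two cycles $C,D$ of the blockade are *compatible* if $C\cap X_D=D\cap X_C=\emptyset$. In that case $C$ lies in $\operatorname{in}(D)$ or in $\operatorname{out}(D)$. Write $C\prec D$ if they are compatible and $C\subseteq\operatorname{in}(D)$.

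**Lemma 5.3.** On a pairwise compatible family, $\prec$ is the descendant relation of a rooted forest with at most $2K$ leaves.

*Proof.* Let $C,D,E$ be members. Some path of $\mathcal B(C)$ avoids $X_C\cup X_D\cup X_E$. Let $P$ be its part from its last vertex on $C$ to $R$.

Suppose $C\prec D$. Then $P$ meets $D$, so $D\subseteq\operatorname{out}(C)$. This proves antisymmetry.

If $P$ meets $E$ before $D$, then $E$ is joined to $C$ outside $D\cup X_D$, so $E\prec D$. Otherwise $C$ and $D$ lie in the same component of $G-E-X_E$. It follows that $D\prec E$ implies $C\prec E$, and that any two cycles above $C$ are comparable. Thus we have a rooted forest.

Finally, suppose $\mathcal B(C)=\mathcal B(D)$, and take a bundle path avoiding $X_C\cup X_D$. If it meets $C$ before $D$, then $C\prec D$. So cycles with the same bundle are comparable, which bounds the number of leaves. ∎

A *tube* is a pair $A\prec B$ such that at least $M$ cycles $C$ of the blockade satisfy $A\prec C\prec B$. Its *region* is $\Omega=\operatorname{in}(B)\cap\operatorname{out}(A)$. The region avoids $R$, and its neighbours lie in $A\cup B\cup X_A\cup X_B$.

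**Lemma 5.4.** There is a constant $c$ such that every blockade of $n\ge cK^3$ cycles has tubes $(A_i,B_i)$, $i\in[K]$, whose $2K$ cycles are distinct, pairwise compatible, and disjoint from all $K$ regions.

*Proof.* Sample $q=14K$ distinct cycles uniformly at random. The sample fails to be pairwise compatible with probability at most $q^2\mu/(n-1)$.

Call a sampled cycle $C$ *thin* if the other sampled cycles are pairwise compatible, and their forest has a node $A$ with parent $B$ such that $A\prec C\prec B$ and $(A,B)$ is not a tube. Once the other cycles are fixed, at most $qM$ choices of $C$ are thin. So the expected number of thin cycles is at most $q^2M/(n-q)$.

For large $c$ these two bounds are at most $1/4$ and $K/4$. Hence some sample is pairwise compatible and has at most $K$ thin members.

Its forest has at most $2K$ leaves and at most $2K$ nodes with several children. At most $4K$ nodes are roots or have a sibling. So at least $5K$ nodes $C$ are not thin, have exactly one child $A$, and are the only child of their parent $B$. For each of them $(A,B)$ is a tube.

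Each triple $\{A,C,B\}$ meets at most four others, so we can select $K$ disjoint triples. A sampled cycle outside $\{A,C,B\}$ that lies in $\operatorname{in}(B)$ is a descendant of $A$. Hence every sampled cycle other than $C$ avoids the region of $(A,B)$. ∎

### 5.2 Slices and cylinders

Fix a linkage $\mathcal Q$ with directed paths. A cycle $C$ *precedes* a cycle $D$ if, on each path of $\mathcal Q$, all vertices of $C$ come before all vertices of $D$.

**Lemma 5.5.** Let $\mathcal Q$ be an $A$–$B$ linkage of order $s$. Let $\mathcal C$ be a family of disjoint cycles that avoid $A\cup B$ and each meet $\mathcal Q$. Suppose no $A$–$B$ linkage of order $s$ in $\bigcup\mathcal Q\cup\bigcup\mathcal C$ has fewer edges outside $\bigcup\mathcal C$.

If $|\mathcal C|\ge\sum_{i=1}^p(n_i+s)$, then there are disjoint subfamilies $\mathcal C_1,\dots,\mathcal C_p$, called *slices*, with $|\mathcal C_i|=n_i$, such that every cycle precedes those in all later slices.

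*Proof.* Contract the edges common to $\mathcal Q$ and $\mathcal C$. Then contract edges of $\mathcal C$ with an end outside $\mathcal Q$ until every vertex lies on $\mathcal Q$. Linkages in the contracted graph lift back using only additional edges of $\mathcal C$.

Put a pebble on the first vertex of each path. Every other vertex is *behind* or *ahead* of the pebble on its path. We move the pebbles forwards, one step at a time, such that no edge ever joins a vertex behind to a vertex ahead.

A pebble not yet in $B$ can move unless an edge of $\mathcal C$ joins it to a vertex ahead. Suppose all such pebbles are stuck. Then each of their paths points along such an edge to one of these paths, possibly itself. Rerouting along a cycle of pointers gives a linkage with fewer edges outside $\mathcal C$, a contradiction. So all pebbles reach $B$.

At any time, each cycle is behind, is ahead, or carries a pebble. Each move puts at most one more cycle behind. Move until $n_1$ cycles are behind, let them form $\mathcal C_1$, and discard the at most $s$ cycles with pebbles. Repeat with the cycles ahead. ∎

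**Lemma 5.6.** Let $\nu>2k$, and let $\mathcal Q$ be a linkage of order at least $9\nu$. Let $C_1,\dots,C_{4k+1}$ be disjoint odd cycles, each preceding all later ones. If every odd cycle in $\bigcup\mathcal Q\cup\bigcup_iC_i$ meets all but at most $\nu$ paths of $\mathcal Q$, then this graph has an $\mathscr H_k$ minor.

*Proof.* Shift so that all edges of $\mathcal Q$ are even. A *rung* is a non-trivial subpath of some $C_i$ that meets $\mathcal Q$ exactly in its ends and uses no edge of $\mathcal Q$. Let $\Gamma$ be the multigraph with vertex set $\mathcal Q$ and one edge for each rung, of the same parity. We allow loops here.

An odd cycle of $\Gamma$ lifts to an odd cycle meeting only the corresponding paths. So it misses at most $\nu$ vertices of $\Gamma$.

Let $Z$ be a shortest odd cycle of $\Gamma$. For a $Z$-path $P$, let its *shadow* be the arc of $Z$ with the same ends and the same parity. The other arc forms an odd cycle with $P$, so the shadow is no longer than $P$. Mark all internal vertices of shadows.

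Consider a component of $\Gamma-Z$ with $d$ vertices, and fix a neighbour $x$ of it on $Z$. All its neighbours are within distance $d+1$ of $x$ along $Z$. The vertices it causes to be marked are thus within distance $2d+1$, and there are at most $7d$ of them. Single edges mark nothing. Hence $Z$ has at least $|\mathcal Q|-8\nu>2k$ unmarked vertices.

Let $Z'$ be any odd cycle of $\Gamma$. Replacing its $Z$-paths by their shadows gives an odd closed walk in $Z$. This walk uses every edge of $Z$ an odd number of times, and visits each unmarked vertex at most once. Therefore $Z'$ visits all unmarked vertices, in their cyclic order on $Z$. Between consecutive ones, it has the parity of the corresponding arc of $Z$.

The rungs of $C_i$ contain an odd cycle of $\Gamma$; let $C_i'$ be its lift. The cycles $C_i'$ are disjoint by the precedence condition. Each meets each unmarked path in one subpath, and these subpaths occur in the order of $i$.

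Take $2k$ consecutive unmarked paths and contract these subpaths on them. We obtain a subdivided grid with $4k+1$ rows, each of which closes up to an odd cycle. Every cell is even, because its vertical sides are even and its horizontal sides have equal parity. After shifting, Observation 2.1 applies. ∎

### 5.3 Bypassing a tube

Fix tubes $(A_i,B_i)$ as in Lemma 5.4, with regions $\Omega_i$. Put $X^*=\bigcup_i(X_{A_i}\cup X_{B_i})$. Then $|X^*|\le2K\mu$, and $X^*$ avoids all the $A_i$ and $B_i$.

**Lemma 5.7.** Suppose $G$ has no $\mathscr H_k$ minor, and let $(A,B)$ be one of these tubes, with region $\Omega$. There are a $2$-connected subgraph $J$ of $G-X^*$ with $A\cup B\subseteq J\subseteq A\cup B\cup\Omega$, and an odd cycle $Z$ of $J$ inside $\Omega$, with the following property.

For every $S$ with $|S|<2K$, there are a connected subgraph $D$ of $J-S-Z$ inside $\Omega$ and a set $X'$ with $|X'|\le4\mu$ such that

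1. $D$ contains a cycle of the blockade, and
2. every path in $G-X^*-X'$ from $Z$ to a vertex outside $\Omega$ meets $D$.

*Proof.* Call the cycles $C$ with $A\prec C\prec B$ that avoid $X^*$ *rings*. They lie in $\Omega$. Each satisfies $A\subseteq\operatorname{in}(C)$ and $B\subseteq\operatorname{out}(C)$, so every $A$–$B$ path meets $C\cup X_C$.

Take $s=29\mu$ paths of $\mathcal B(A)$ that avoid $X^*$. Each meets $A$ and later $B$, so it contains an $A$–$B$ path, whose interior lies in $\Omega$. In the union of these subpaths and the rings, choose an $A$–$B$ linkage $\mathcal Q$ of order $s$ with the fewest edges outside the rings. Call its paths *rails*. Every ring meets all but at most $\mu$ rails. Hence the union $J$ of $A$, $B$, the rails, and the rings is $2$-connected.

**Choosing $Z$.** There are at least $M-|X^*|\ge10\mu+(4\mu+4)s$ rings. Lemma 5.5 gives, in this order, slices of sizes $\mu$ and $2\mu$, then $4\mu$ slices of one *middle* ring each, and then slices of sizes $2\mu$ and $\mu$.

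By averaging, the second slice has a ring $F$ that avoids $X_I$ for at least $\mu/2=2K$ rings $I$ of the first slice. Similarly, the penultimate slice has a ring $F'$ that avoids $X_O$ for at least $2K$ rings $O$ of the last slice.

Let $\mathcal Q'$ consist of the at least $27\mu$ rails avoiding $X_F\cup X_{F'}$. Choose $4k+1$ middle rings that also avoid this set. By Lemma 5.6 with $\nu=3\mu$, their union with $\mathcal Q'$ has an odd cycle $Z$ that misses more than $3\mu$ rails of $\mathcal Q'$.

The cycle $Z$ consists of parts of middle rings and of rail segments between vertices of middle rings. So it lies in $\Omega$ and avoids the rings of the four other slices. It meets a rail of $\mathcal Q'$. Following that rail to $B$ shows $Z\subseteq\operatorname{out}(F)$, and following it back to $A$ shows $Z\subseteq\operatorname{in}(F')$.

**Choosing $D$.** Given $S$, choose rings $I$ and $O$ as above that avoid $S$. Some rail meets $F$ and avoids $X_I$. Following it to $B$ shows $F\subseteq\operatorname{out}(I)$. Similarly $F'\subseteq\operatorname{in}(O)$.

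Some rail avoids $Z\cup S\cup X_I\cup X_O$, and therefore meets $I$ and $O$. Let $D$ consist of $I$, $O$, and a subpath of this rail joining them. Put $X'=X_I\cup X_F\cup X_{F'}\cup X_O$.

A path in $G-X^*-X'$ that starts on $Z$ and leaves $\Omega$ reaches $A$ or $B$. To reach $A$, it must meet $F$ and afterwards $I$. To reach $B$, it must meet $F'$ and afterwards $O$. ∎

*Proof of Theorem 5.1.* Lemma 5.2 with $n\in O(K^3)$ needs $O(K^4)$ cycles. So we may assume that we have the tubes above and no $\mathscr H_k$ minor. Let $J_i$ and $Z_i$ be given by Lemma 5.7.

For $j\ne i$, the connected graph $J_i$ avoids $A_j\cup B_j\cup X^*$ and contains $B_i$, which lies outside $\Omega_j$. Hence $J_i$ avoids $\Omega_j$, and the graphs $J_i$ are pairwise disjoint.

We claim that $\{Z_1,\dots,Z_K\}$ is free. Add two sources for each $Z_i$, with arcs to all its vertices, and forbid all other ways of entering $Z_i$. If the claim fails, Menger's Theorem gives a non-empty $\Lambda\subseteq[K]$ and a set $S\subseteq V(G)$ with $|S|<2|\Lambda|$, such that $S$ meets every $\bigcup_jZ_j$–$R$ path starting on some $Z_i$ with $i\in\Lambda$.

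Take $D_j$ and $X_j'$ from Lemma 5.7 for this $S$ and every $j$. Some $i\in\Lambda$ has $|S\cap J_i|\le1$, so $J_i-S$ contains a path from $Z_i$ to $D_i$. It remains to join $D_i$ to $R$ while avoiding $S$ and all the $Z_j$.

Let $C\subseteq D_i$ be a cycle of the blockade. Since $w>\mu+2K+6K\mu$, some path $P\in\mathcal B(C)$ avoids $X_C\cup S\cup X^*\cup\bigcup_jX_j'$. It meets $D_i$. Start at the last vertex of $P$ in $D_i$ and follow $P$. On reaching some $D_j$, move inside $D_j$ to the last vertex of $P$ in $D_j$, and continue.

Each traversed segment of $P$ has its ends in two different sets among $D_1,\dots,D_K,R$, and has no internal vertex in any $D_j$. For every $j$, one of its ends is outside $\Omega_j$. If the segment met $Z_j$, Lemma 5.7 would give an internal vertex in $D_j$ between $Z_j$ and that end. So the walk avoids $S$ and all the $Z_j$, contrary to the choice of $S$. ∎

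## 6 From free cycles to a parity vortex

A *double edge* consists of an even and an odd edge with the same ends.

**Theorem 6.1.** For every $k\ge2$ there is an integer $K\ge k$ with $K\in O(k\log k)$ such that the following holds for $r=13000K$. Let $R$ be well-linked in $H$, with $|R|\ge3g(2r)+3$. Adding $K$ disjoint double edges with ends in $R$ creates a $\mathscr V_k$ minor.

We first locate a wall.

**Lemma 6.2.** Let $R$ be well-linked in $H$, with $|R|\ge3g(2r)+3$. Then $H$ has an $r$-wall $W$ such that no set $Y$ with $2|Y|+2<r$ separates $R$ from $W_Y$.

*Proof.* We may assume that $H$ is edge-minimal with $R$ well-linked. By Observation 2.3 it has an $r$-wall $W$. Call a connected set $D$ *remote* if it avoids $R$, satisfies $2|N(D)|+2<r$, and contains $W_{N(D)}$. If the conclusion fails, a remote set exists. Choose one with $X=N(D)$ smallest and, subject to this, $D$ smallest.

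Let $e$ be an edge inside $D$. By minimality, $H-e$ has a separation $(P,Q)$ of order less than $\min\{|R\cap P|,|R\cap Q|\}$, and $e$ joins $P\setminus Q$ to $Q\setminus P$. Put $Y=P\cap Q\cap D$.

The pair $(P\cup D\cup X,\ Q\setminus D)$ is a separation of $H$ of order $|P\cap Q|-|Y|+|X\setminus P|$. Its sides contain $R\cap P$ and $R\cap Q$. Hence $|X\setminus P|>|Y|$, and by symmetry $|X\setminus Q|>|Y|$.

Let $Y'$ consist of $X\cup Y$ and the ends of $e$. Then $|Y'|<r$, and we may assume that $W_{Y'}\subseteq D\setminus Q$. Let $p$ be the end of $e$ in $P$, and let $D'$ be the component of $H[D\setminus(Q\cup\{p\})]$ containing $W_{Y'}$. Its neighbours lie in $(X\cap P)\cup Y\cup\{p\}$, which has size at most $|X|$. So $D'$ is remote and contradicts the choice of $D$. ∎

**Lemma 6.3.** Every signed $r$-wall with $r\ge4$ can be shifted so that its even edges form a graph of treewidth at least $r/21-1$.

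*Proof.* Shift the wall $W$ to maximise the number of even edges. Then at least half of the edges of every edge cut are even. Let the spanning subgraph of even edges have treewidth $t$. It has a separation $(P,Q)$ of order at most $t+1$ such that each of $P\setminus Q$ and $Q\setminus P$ contains at most two thirds of the degree-three vertices of $W$.

At most $3(t+1)$ even edges leave $P$, so at most $6(t+1)$ edges of $W$ leave $P$. Let $Y$ consist of $P\cap Q$ and one end of each of these edges. If $|Y|<r$, then $W_Y$ lies in $P\setminus Q$ or in $Q\setminus P$, so $2|Y|^2\ge r^2/3$. In either case $7(t+1)\ge|Y|\ge r/3$. ∎

*Proof of Theorem 6.1.* Choose $K\ge k$ divisible by $6$ such that Proposition 2.5 applies to $K/3$ vertices. Let $T\subseteq R$ be the set of the $2K$ ends of the double edges, and take $W$ from Lemma 6.2.

**Attaching to the wall.** Let $|Y|<2K$, and let $D$ be the component of $H-Y$ containing $W_Y$. Then $|R\cap D|>|Y|$, since otherwise $Y\cup(R\cap D)$ contradicts Lemma 6.2. Well-linkedness gives $|R\setminus D|\le|Y|$, so $D$ meets $T$. Thus Lemma 4.1 links $T$ to a set $X$ of size $2K$ in the planar graph $L=W[X\cup W_X]$.

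By Lemma 6.3 and Proposition 2.4, after shifting, $W-X$ has a model of the $(100K\times100K)$-grid that uses only even edges. The branch set of each inner grid vertex contains a degree-three vertex of $W$. For $|Y|\le4K$, the rows and columns of the model that avoid $Y$ form a connected graph with more than $2|Y|^2$ such vertices. Hence
$$\text{all rows and columns of the model that avoid }Y\text{ lie in }W_Y.\tag{$*$}$$
In particular, the model lies in $W_X\subseteq L$.

**Attaching to the top row.** Contract the branch sets and draw the resulting minor of $L$ in the sphere. The grid is a subdivision of a $3$-connected graph, so it is drawn in the standard way. Its four quadrants occupy disjoint disks, one of which contains at most $K/2$ vertices of $X$. Let $X'$ be the set of vertices of $X$ outside that disk.

Remove the $2K$ outermost concentric cycles from this quadrant, and call the remaining subgrid $\Gamma$. Choose a set $\Sigma$ of $2K$ pairwise non-adjacent vertices on the top row of $\Gamma$, avoiding its first and last $k+1$ columns.

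Return to $L$. Delete $X\setminus X'$ and the branch sets of $\Gamma-\Sigma$, and contract only the branch sets of $\Sigma$. We claim that this graph has $|X'|$ disjoint $X'$–$\Sigma$ paths.

Otherwise some set $Y$ with $|Y|<|X'|$ separates them. Put $Y_0=Y\setminus\Sigma$. The model $C$ of one of the $2K$ concentric cycles avoids $Y_0$. It meets a row avoiding $Y_0$, so it lies in $W_{X\cup Y_0}$ by $(*)$. Applying Lemma 4.1(2) to $Y_0\cup(X\setminus X')$ gives an $X'$–$C$ path in $L$ that avoids this set. By planarity, the path avoids the model of $\Gamma$. Finally, some vertex of $\Sigma$ and the $2K$ branch sets above it avoid $Y$. These join $C$ to $\Sigma$, a contradiction.

At least $K/2$ double edges have both ends linked to $X'$. After shifting and contracting along the paths, we obtain as a minor the even grid $\Gamma$ with $K/2$ disjoint double edges on $\Sigma$.

**Arranging the double edges.** Split their $K$ ends into consecutive triples along the top row. The triples and double edges form a cubic multigraph, which has $k$ disjoint cycles.

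For each of these cycles, fix one triple on it. In every other triple on the cycle, join the two ends it uses along the top row. This gives a path with both ends in the fixed triple. Choose one edge from each double edge so that the path is odd, and extend both ends to the second row.

The $k$ paths are disjoint, and their ends lie in disjoint intervals of the second row. Observation 2.1 applied below the top row gives $\mathscr V_k$. ∎

## 7 Proof of the main theorem

*Proof of Theorem 1.1.* Take $K$ and $r$ from Theorem 6.1 and $c$ from Theorem 5.1. Put
$$N=\lceil cK^4\rceil+3g(2r)+3,$$
and suppose $\mathsf{OCP\text{-}tw}(G)>66\cdot52N$. Then $\lambda(G)\ge52N$ by Theorem 1.3, so Lemma 4.2 gives $H$, $G_0$, and $R$.

By Theorem 5.1, the graph $G_0$ has an $\mathscr H_k$ minor or a free family of $K$ odd cycles. In the second case, stop each path at its first vertex in $R$. Each cycle, together with its two paths, then contracts to a double edge on $R$. Theorem 6.1 gives a $\mathscr V_k$ minor. This proves the upper bound.

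For the lower bound, take a graph of treewidth $g(k)-1$ with no $(k\times k)$-grid minor. Subdivide every edge once, and then add a new common neighbour to the ends of every edge. By [CGKMW25, Lemma 3.7], the second operation turns a bipartite graph of treewidth $t\ge2$ into a graph of OCP-treewidth $t$. So the result has OCP-treewidth $g(k)-1$.

Neither operation creates a new simple minor of minimum degree at least three. The cylinder $P_k\,\square\,C_{4k}$ has minimum degree three and contains the $(k\times k)$-grid. Hence the result contains neither $\mathscr H_k$ nor $\mathscr V_k$, and $f(k)\ge g(k)$. ∎
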